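\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calo}{\mathfrak{o}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakj}{\mathfrak{j}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\norm}{n}
\DeclareMathOperator{\disc}{d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
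\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Determinant groups over quadratic orders]{Determinant groups of hermitian lattices over arbitrary quadratic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kirschmer's theorem on the determinant groups of local hermitian lattices from maximal orders to all lattices over all quadratic orders, in every characteristic.
For maximal orders these groups have index at most two in the group of units of norm one. In general, every open subgroup occurs.
As an application, we count the special genera of hermitian lattices over non-maximal orders in number fields.
\end{abstract}

\maketitle

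\section{Introduction}

Hermitian lattices over a number field are classified in stages.
The completions of a lattice determine its genus, a genus is a finite union of special genera, and in an indefinite space each special genus is one isometry class.
G.~Shimura \cite{Shimura} showed that the middle stage is governed by a single local invariant, the group $\calE(L)$ of determinants of the automorphisms of a local lattice~$L$.

For lattices over the maximal order, this group is known.
Shimura computed it away from the ramified dyadic places and M.~Kirschmer \cite[Theorem 3.7]{Kirschmer} did so at all places.
It has index $1$ or $2$ in the group of units of norm one.
Later, S.~Brandhorst, T.~Hofmann and S.~Manthe \cite{BHM} gave generators of the automorphism group itself, and Brandhorst and Hofmann \cite[Section 6]{BH} treated the determinants of the automorphisms that act trivially on the discriminant group.
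These results also concern maximal orders.

Lattices over non-maximal orders describe polarized abelian varieties isogenous to a power of an elliptic curve.
The unimodular ones are studied for this reason in \cite{KNRR} and \cite{LXY}.
A general lattice over such an order need not be projective and need not have a Jordan decomposition, and we know of no earlier description of its determinant group.

Theorem \ref{main}, our main result, describes $\calE(L)$ with no assumption on the order, the lattice or the local field.
It gives a formula whenever the identity of $L$ is the sum of an endomorphism and its adjoint.
This includes all lattices in odd residue characteristic, see Corollary \ref{odd}.
In residue characteristic $2$ there may be a further orthogonal summand.
For this summand the theorem gives a finite set of generators, found by linear algebra, rather than a closed formula.

Section 4 gives a closed formula at all places for modular lattices, projective or not, and for sums of modular lattices with proportional scales. Kirschmer's theorem follows from it.
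One might hope that the determinant group of any sum of modular lattices is generated by those of the summands, as it is for maximal orders. Example \ref{counter} disproves this.
In Section 5 we find all groups that occur: they are exactly the open subgroups of the group of units of norm one.
Section 6 contains the application to special genera.

Several of our tools are borrowed.
We view a non-unimodular form as a unimodular form in a suitable category, following E.~Bayer-Fluckiger and L.~Fainsilber \cite{BF}, see also \cite{QSS}.
The reflections \eqref{eq:refl} are those of H.~Reiter \cite{Reiter} and U.~First \cite{First}.
Lemma \ref{cancel} follows the usual proof of cancellation by Eichler transformations, cf.\ \cite[Chapter VI]{Knus}.
The idea behind Lemma \ref{lift}, to shrink the endomorphism ring until Hensel's lemma applies, is taken from the smooth models of W.~T.~Gan and J.-K.~Yu \cite{GY} and S.~Cho \cite{Cho}.

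\section{Hermitian spaces and pairs of lattices}

In this section, we fix our notation and introduce the isometries used later.
Let $\calo$ be a Dedekind ring whose field of fractions $K$ has any characteristic.
Let $E$ be an \'etale quadratic $K$-algebra with involution $\ol{\phantom{x}}$, norm $\Nr$, trace $\Tr$ and maximal order~$\calO$.
A hermitian space $(V,\Phi)$ is a free $E$-module of finite rank with a non-degenerate hermitian form, linear in the first argument.
Its unitary and special unitary groups are $\GU(V,\Phi)$ and $\SU(V,\Phi)$.

A \emph{lattice} $L$ in $V$ is a finitely generated $\calo$-submodule that spans $V$ over $K$. Its rank is the rank of $V$ over $E$.
We call $L$ an $R$-lattice if $R$ is an $\calo$-order in $E$ with $RL=L$. Every lattice is an $R$-lattice for some $R$.
The stabilizer of $L$ in $\GU(V,\Phi)$ is denoted by $\Aut(L)$, and we set
\[
L^\vee=\{x\in V\mid \Tr\Phi(x,L)\subseteq\calo\},\qquad
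\norm(L)=\sum_{x\in L}\Phi(x,x)\calo,\qquad
\calE(L)=\det(\Aut(L)).
\]
We write $L^-$ for the lattice $L$ in $(V,-\Phi)$.

\begin{definition}
A pair is a triple $P=(W,M,M')$, where $W$ is a finitely generated $E$-module and $M,M'$ are full $\calo$-lattices in $W$.
A morphism $P\to(W_1,M_1,M_1')$ is an $E$-linear map $W\to W_1$ sending $M$ into $M_1$ and $M'$ into $M_1'$.
The endomorphism ring of $P$ is denoted by $A(P)$.
\end{definition}

Let $W^*$ be the module of antilinear maps $W\to E$ and $M^\vee=\{f\in W^*\mid \Tr f(M)\subseteq\calo\}$.
The dual of $P$ is $P^*=(W^*,(M')^\vee,M^\vee)$.
We identify $P^{**}$ with $P$ and write $a^*$ for the adjoint of a morphism $a$.
If $E$ is split, determinants are taken componentwise. In all cases $\det(a^*)=\ol{\det(a)}$.
For $a\in A(P)^\times$ and an isomorphism $z\colon P\to P^*$ we define
\[
\Delta(a)=\det(a)/\ol{\det(a)}\qquad\text{and}\qquad \eta(z)=\det(-z^{-1}z^*).
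\]
These are units of $\calO$ of norm one and
\begin{equation}\label{eq:eta}
\eta(za)=\eta(z)\Delta(a)^{-1}.
\end{equation}

A lattice $L$ is regarded as the pair $(V,L,L^\vee)$, which $\Phi$ identifies with its dual. Hence
\[
A(L)=\{a\in\End_E(V)\mid aL\subseteq L,\ a^*L\subseteq L\},\qquad \Aut(L)=\{g\in A(L)\mid g^*g=1\}.
\]
Idempotents of $A(L)$ yield direct summands of the pair $L$, and self-adjoint idempotents yield orthogonal summands.

\begin{definition}
A lattice $L$ is called tracial if $c+c^*=1$ for some $c\in A(L)$.
\end{definition}

Orthogonal sums of tracial lattices are tracial. If $2\in\calo^\times$, then every lattice is tracial.

The hyperbolic form turns $P\oplus P^*$ into a lattice $H(P)$.
The inclusions $u\colon P\to H(P)$ and $v\colon P^*\to H(P)$ satisfy
\begin{equation}\label{eq:hyp}
u^*u=0,\qquad v^*v=0,\qquad v^*u=1,
\end{equation}
and $c=uv^*$ shows that $H(P)$ is tracial.
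Conversely, morphisms $u,v$ to any lattice which satisfy \eqref{eq:hyp} exhibit $H(P)$ as an orthogonal summand, with projection $uv^*+vu^*$.

We use three kinds of isometries.
For $x\in V$ with $\Phi(x,x)\ne0$ and $\delta\in E$ of norm one, the \emph{quasi-reflection}
\[
\tau_{x,\delta}\colon y\mapsto y+(\delta-1)\Phi(y,x)\Phi(x,x)^{-1}x
\]
lies in $\GU(V,\Phi)$ and has determinant $\delta$.
If $y\colon P\to L$ is a morphism and $z\colon P\to P^*$ is an isomorphism with $z+z^*=y^*y$, then a direct computation gives
\begin{equation}\label{eq:refl}
1-yz^{-1}y^*\in\Aut(L),\qquad \det(1-yz^{-1}y^*)=\det(1-z^{-1}y^*y)=\eta(z).
\end{equation}
Finally, let $M$ be a lattice. Morphisms $y\colon P\to M$ and $b\colon P\to P^*$ with $b+b^*+y^*y=0$ define the \emph{Eichler transformation}
\[
\varepsilon(y,b)=1+yv^*-vy^*+vbv^*\in\Aut(H(P)\perp M).
\]
It is unipotent and $\varepsilon(y,b)u=u+vb+y$.
Exchanging $P$ and $P^*$ yields $\varepsilon'(y',b')=1+y'u^*-uy'^*+ub'u^*$ for $y'\colon P^*\to M$ and $b'\colon P^*\to P$ with $b'+b'^*+y'^*y'=0$. It satisfies
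\begin{equation}\label{eq:eich}
v^*\varepsilon'(y',b')(ua+vb+y)=a-y'^*y+b'b
\end{equation}
for all $a\in A(P)$, $b\colon P\to P^*$ and $y\colon P\to M$.

\section{Hermitian lattices over local orders}

In Sections 3 to 5, the ring $\calo$ is the valuation ring of a non-archimedean local field with valuation $\ord$, prime element $\pi$ and residue characteristic $p$.
The aim of this section is to find $\calE(L)$ for an arbitrary lattice $L$.

The orders in $E$ are the rings $\calo+\pi^f\calO$ with $f\ge0$, so they form a chain.
Let $R=\calo[\omega]$ be one of them and put $\theta=\omega-\ol\omega$. Then
\[
R=\{x\in\calO\mid x-\ol x\in\theta\calo\},\qquad \{x\in E\mid\Tr(xR)\subseteq\calo\}=\theta^{-1}R,
\]
and $\disc(R)=\theta^2\calo$ is the discriminant of $R$.
If $\theta$ is a unit, then $R=\calO$ and $E$ is split or unramified. Otherwise $R$ is local with residue field $\calo/\pi\calo$.
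We set
\[
\calE_0(R)=\{\delta\in R\mid\Nr(\delta)=1\},\qquad
\calE_1(R)=\{\delta\in\calE_0(\calO)\mid\delta-1\in\theta\calO\}.
\]
The first lemma adapts \cite[Lemma 3.5 and Corollary 3.6]{Kirschmer}.

\begin{lemma}\label{E1}
We have $\calE_1(R)=\{r/\ol r\mid r\in R^\times\}\subseteq1+\theta R$.
Every $R$-lattice $L\ne0$ satisfies $\calE_1(R)\subseteq\calE(L)\subseteq\calE_0(\calO)$.
\end{lemma}
\begin{proof}
For $r\in R^\times$ we have $r/\ol r-1=(r-\ol r)/\ol r\in\theta R$.
Conversely, let $\delta=1+\theta x\in\calE_1(R)$. If $\theta$ is a unit, Hilbert 90 gives the required $r$.
Otherwise we may choose $\omega$ in the maximal ideal of $R$.
From $\Nr(\delta)=1$ we get $x-\ol x=\theta\Nr(x)$, so $x\in R$.
Then $r=1-\ol\omega x=(\omega-\ol\omega\delta)/\theta$ is a unit of $R$ with $r=\delta\ol r$.

Choose $x\in L$ with $\Phi(x,x)\calo=\norm(L)$.
Since $\Tr\Phi(L,x)\subseteq\norm(L)$, we have $\Phi(L,x)\subseteq\theta^{-1}\Phi(x,x)R$.
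Hence $\tau_{x,\delta}\in\Aut(L)$ for all $\delta\in\calE_1(R)$. The last inclusion holds since $\Aut(L)$ consists of elements integral over $\calo$.
\end{proof}

The rings $A(P)$ are finitely generated $\calo$-modules and idempotents split.
So the Krull--Schmidt theorem holds for pairs, and an indecomposable pair has a local endomorphism ring with finite residue field.
If $P,Q$ are indecomposable, then a composite $P\to Q\to P$ is invertible only if both factors are, and the non-isomorphisms form a subgroup of $\Hom(P,Q)$.

\begin{definition}
For an indecomposable pair $P$, let $\calD(P)$ be the group generated by $\Delta(A(P)^\times)$ and, if $P\cong P^*$, by $\eta(z)$ for an isomorphism $z\colon P\to P^*$.
For an arbitrary pair, $\calD(P)$ is the product of the groups attached to its indecomposable summands.
\end{definition}

By \eqref{eq:eta}, the choice of $z$ is irrelevant.

\begin{example}\label{rankone}
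Suppose $\theta$ is not a unit and $\sigma\in E^\times$ satisfies $\sigma R=\ol\sigma R$.
The pair $Q(\sigma)=(E,R,(\sigma\theta)^{-1}R)$ has endomorphism ring $R$, so it is indecomposable.
The form $x\ol y$ identifies its dual with $(E,\ol\sigma R,\theta^{-1}R)$.
Multiplication by $\sigma$ is an isomorphism onto the dual, with adjoint $\ol\sigma$. Thus
\[
\calD(Q(\sigma))=\langle-\ol\sigma/\sigma\rangle\,\calE_1(R).
\]
\end{example}

\begin{lemma}\label{cancel}
Let $P$ be a pair, $M$ a lattice and $g\in\Aut(H(P)\perp M)$.
Let $B$ be an additive subgroup of $A(H(P)\perp M)$ which is closed under products and adjoints and contains $g-1$ and $A(H(P))$, the latter acting as zero on $M$.
Then there is $g'\in\Aut(M)$ such that
\[
\det(g)\in\calD(P)\det(g')\qquad\text{and}\qquad(1\perp g')-1\in B.
\]
If $P$ is indecomposable and $a=v^*gu$ is invertible, one can achieve $\det(g)=\Delta(a)\det(g')$.
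\end{lemma}
\begin{proof}
By induction on the number of summands we may assume that $P$ is indecomposable.
Write $gu=ua+vb+y$ and $gv=ua'+vb'+y'$, where $y$ and $y'$ map to $M$.
Let $e\in B$ be the projection onto $H(P)$. Then $yv^*=(1-e)(g-1)uv^*\in B$ and likewise $y'u^*\in B$.
So all isometries occurring below lie in the group of isometries in $1+B$.

Suppose first that $a$ is invertible. The isometry $d=\diag(a,(a^*)^{-1})\perp1$ has determinant $\Delta(a)$, and $d^{-1}gu=u+va^*b+y$.
The equation $(gu)^*gu=0$ shows that $\varepsilon(y,a^*b)$ is defined. Then $h=\varepsilon(y,a^*b)^{-1}d^{-1}g$ satisfies $hu=u$ and hence $u^*h=u^*$.
So $h$ is block triangular with respect to $P\oplus M\oplus P^*$, with diagonal blocks $1,g',1$ for some $g'\in\Aut(M)$.
We obtain $\det(g)=\Delta(a)\det(g')$ and $(1\perp g')-1=(1-e)(h-1)(1-e)\in B$.

Suppose next that $b$ is invertible. Let $w$ be the isometry with $wu=vb$ and $wv=u(b^*)^{-1}$ which is the identity on $M$.
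Then $\det(w)=\eta(b)^{-1}\in\calD(P)$ and the first case applies to $wg$.

Finally, suppose that neither $a$ nor $b$ is invertible.
The equation
\[
1=(gv)^*gu=a'^*b+b'^*a+y'^*y
\]
shows that $y'^*y$ is invertible.
As $(gv)^*gv=0$, the transformation $\varepsilon'=\varepsilon'(y',a'^*b')$ is defined.
By \eqref{eq:eich}, $v^*\varepsilon'gu=a-y'^*y+a'^*b'b$ is invertible. So the first case applies to $\varepsilon'g$.
\end{proof}

\begin{lemma}\label{lower}
If $L$ is tracial, then $\calD(L)\subseteq\calE(L)$.
\end{lemma}
\begin{proof}
Let $c+c^*=1$ and let $P$ be an indecomposable summand of the pair $L$.
There are morphisms $y_1\colon P\to L$ and $y_2\colon P^*\to L$ with $y_2^*y_1=1$.
Put $\frakj=\rad A(P)$, $F=A(P)/\frakj$ and $b_i=-y_i^*cy_i$.

For $t\in A(P)$, the isometry $g=\varepsilon'(y_2,b_2)\,\varepsilon(y_1t,t^*b_1t)$ of $H(P)\perp L$ has determinant $1$, and by \eqref{eq:eich}
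\[
v^*gu=a(t),\qquad\text{where } a(t)=1-t+b_2t^*b_1t.
\]
Lemma \ref{cancel} shows that $\Delta(a(t))\in\calE(L)$ whenever $a(t)$ is invertible.
For $t_0\in\frakj$, the map $t\mapsto t_0+b_2t^*b_1t$ is a contraction of $\frakj$ for the filtration by the powers of $\rad A(H(P))$.
Its fixed point satisfies $a(t)=1-t_0$. Hence
\begin{equation}\label{eq:prop}
\Delta(1+\frakj)\subseteq\calE(L).
\end{equation}
If $P\not\cong P^*$, then $a(t)\equiv1-t\pmod\frakj$ for all $t$. Together with \eqref{eq:prop} this gives $\calD(P)\subseteq\calE(L)$.

Suppose now that $P\cong P^*$. The quotient $Z$ of $\Hom(P,P^*)$ by the non-isomorphisms is a right $F$-space of dimension one.
For an isomorphism $z$, the map $a\mapsto a^\dagger=z^{-1}a^*z$ induces an automorphism $\dagger$ of $F$ which does not depend on $z$.
Taking adjoints is a $\dagger$-semilinear involution of $Z$, so $\dagger^2=1$ on $F$. Let $F_0$ be the fixed field.

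Let $a\in A(P)^\times$ have its residue in $F_0$. Write $a=a_0a_1$ with $a_1\in1+\frakj$ and $a_0$ of finite order prime to $p$.
Then $\Delta(a_0)=\det(a_0(a_0^\dagger)^{-1})$ lies in the pro-$p$ group $\det(1+\frakj)$, so it equals $1$. Thus $\Delta(a)\in\calE(L)$ by \eqref{eq:prop}.
By \eqref{eq:eta}, the condition $\eta(z)\in\calE(L)$ therefore depends only on the $F_0$-line in $Z$ spanned by $z$. We call the line good if the condition holds.
Again by \eqref{eq:eta}, it suffices to show that all lines are good.

Let $Z^-$ be the image in $Z$ of $\{z-z^*\mid z\in\Hom(P,P^*)\}$. A line in $Z^-$ is good, because $\eta(z-z^*)=1$.
By \eqref{eq:refl}, so is the line through any nonzero element of $x^*cx+Z^-$, for any morphism $x\colon P\to L$.
Given an isomorphism $z$, put $y=y_2z$, so that $y_1^*y=z$.

If $F=F_0$, there is only one line, and we may assume that $Z^-=0$. Then $y^*cy_1=y_1^*c^*y$ in $Z$, and therefore
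\[
(y_1+y)^*c(y_1+y)-y_1^*cy_1-y^*cy=y_1^*(c+c^*)y=z\quad\text{in }Z.
\]
So $x^*cx\ne0$ in $Z$ for some $x\in\{y_1,y,y_1+y\}$, and the line is good.

If $F\ne F_0$, then $Z$ is a plane over $F_0$. By Hilbert 90, $Z^-$ is a line and it is the kernel of $z\mapsto z+z^*$.
Choose $z$ outside $Z^-$. Since $(y_1+y)^*(y_1+y)-y_1^*y_1-y^*y=z+z^*$, there is an $x$ with $x^*x\ne0$ in $Z$.
Then $x^*cx\notin Z^-$, so $x^*cx+Z^-$ meets every line other than $Z^-$ in a nonzero point.
\end{proof}

We turn to the opposite situation. Let $L$ be an $R$-lattice of rank $m\ge1$ without nonzero tracial orthogonal summands.
Write $A=A(L)$ and $T(x)=x+x^*$. Define
\[
N^{(0)}=A,\qquad N^{(i+1)}=\{x\in N^{(i)}\mid x^*x\in T(N^{(i)})\text{ and }xx^*\in T(N^{(i)})\}.
\]
The identities
\begin{equation}\label{eq:T}
(x+y)^*(x+y)=x^*x+y^*y+T(x^*y),\qquad y^*T(x)y=T(y^*xy)
\end{equation}
show inductively that $N^{(i+1)}$ is the kernel of an additive map on $N^{(i)}$, and that it is an $\calo$-module closed under products and adjoints.
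Every $N^{(i)}$ contains $\theta A$, because $(\theta a)^*(\theta a)=T(-\theta\omega a^*a)$.
It also contains $x=g-1$ for all $g\in\Aut(L)$, because $x^*x=xx^*=T(-x)$.
So the sequence reaches its limit $N$ after at most $\ell$ steps, where $\ell=m^2\ord(\theta^2)$ is the length of $A/\theta A$.

For $k\ge1$ let $N_k=N(\pi\calo+N)^{k-1}$. These modules form a descending chain, they are closed under adjoints and $N_kN_l\subseteq N_{k+l}$. By \eqref{eq:T},
\begin{equation}\label{eq:Nk}
x^*x\in T(N_{2k-1})\qquad\text{for all }x\in N_k.
\end{equation}
Hence we obtain linear maps of finite vector spaces over $\Z/p\Z$,
\[
\varphi_k\colon N_k/N_{k+1}\to T(N_k)/T(N_{k+1}),\quad x\mapsto x+x^*+x^*x.
\]

\begin{lemma}\label{lift}
For every $x\in\ker\varphi_k$ there is $g_x\in\Aut(L)$ with $g_x\equiv1+x\pmod{N_{k+1}}$.
The group $\calE(L)$ is generated by $\calE_1(R)$ and the elements $\det(g_x)$, where $1\le k\le\ell$ and $x$ runs through a basis of $\ker\varphi_k$.
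\end{lemma}
\begin{proof}
We first show that $N$ lies in the radical of the ring $C=\calo+N$.
Otherwise the image of $N$ in $C/\rad C$ is a nonzero ideal closed under adjoints. Let $y\in N$ lift its identity element.
Then $e=\lim_n(y^*y)^{n!}$ is a nonzero self-adjoint idempotent in $N$.
Since $e=e^*e\in T(N)$, the orthogonal summand $eL$ is tracial, a contradiction.
It follows that the modules $N_k$ tend to zero. So the chain $N_k+\theta A$ decreases strictly until it reaches $\theta A$, and $N_{\ell+1}\subseteq\theta A$.

Let $x\in N_k$ represent an element of $\ker\varphi_k$. Then $a=1+x$ satisfies $a^*a=1+T(w)$ with $w\in N_l$ and $l=k+1\ge2$.
For $a_1=a(1-w)$, Eq.~\eqref{eq:Nk} gives
\[
a_1^*a_1=1+w^*w-T(T(w)w)+T(w^*w^2)\in1+T(N_{2l-1}).
\]
As $2l-1>l$, repeating this step yields a convergent sequence. Its limit is the required $g_x$.

Let $\Gamma_k=\Aut(L)\cap(1+N_k)$. We have shown that the injective homomorphism $\Gamma_k/\Gamma_{k+1}\to\ker\varphi_k$, $g\mapsto g-1$, is onto.
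Further, $\Gamma_1=\Aut(L)$ and $\det(\Gamma_{\ell+1})\subseteq\calE_1(R)$. Lemma \ref{E1} completes the proof.
\end{proof}

Combining these lemmas gives the main result.

\begin{theorem}\label{main}
Let $R$ be any order in $E$ and let $L$ be any $R$-lattice.
Write $L=L'\perp L''$ with a tracial lattice $L'$ of maximal rank. Then
\[
\calE(L)=\calD(L')\,\calE(L'').
\]
In particular, $\calE(L)=\calD(L)$ if $L$ is tracial, which is always the case if $p$ is odd.
If $L''\ne0$, then $\calE(L'')$ is generated by $\calE_1(R)$ and the finitely many elements $\det(g_x)$ which Lemma \ref{lift} attaches to $L''$.
\end{theorem}
\begin{proof}
The inclusion $\supseteq$ follows from Lemma \ref{lower}.
Let $c\in A(L')$ with $c+c^*=1$. Since $c$ commutes with $c^*$, the morphisms $u=(1,1)$ and $v=(c,-c^*)$ from $L'$ to $L'\perp(L')^-$ satisfy \eqref{eq:hyp}.
Comparing ranks gives $L'\perp(L')^-\cong H(L')$. So Lemma \ref{cancel} yields
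\[
\calE(L)\subseteq\calE(H(L')\perp L'')\subseteq\calD(L')\,\calE(L'').
\]
By the choice of $L'$, the lattice $L''$ has no nonzero tracial orthogonal summand. Hence Lemma \ref{lift} applies to it.
\end{proof}

The maximality of $L'$ was only used in the last step. Thus
\begin{equation}\label{eq:mult}
\calE(L_1\perp L_2)=\calE(L_1)\,\calE(L_2)
\end{equation}
as soon as one of the two summands is tracial.

\begin{corollary}\label{odd}
Suppose $p$ is odd. Let $L\ne0$ be a lattice and
\[
G=\{\det(a)/\ol{\det(a)}\mid a\in\GL_E(V),\ aL=L,\ aL^\vee=L^\vee\}.
\]
Then $\calE(L)=\{\pm1\}G$ if $L$ has an orthogonal summand of odd rank, and $\calE(L)=G$ otherwise.
If $L$ is free over $R$, these two groups are $\calE_0(R)$ and $\calE_1(R)$ respectively.
\end{corollary}
\begin{proof}
Write the pair $L$ as a sum of indecomposable pairs $P_i$.
If $(a_{ij})\in A(L)^\times$ has the inverse $(a'_{ij})$, then some $a'_{1j}a_{j1}$ is a unit. So an elementary row operation makes $a_{11}$ invertible.
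Gaussian elimination now shows that $G=\prod_i\Delta(A(P_i)^\times)$.

Suppose $P_i\cong P_i^*$. If some $z-z^*$ is an isomorphism $P_i\to P_i^*$, then $\calD(P_i)\subseteq G$.
Otherwise the proof of Lemma \ref{lower} with $c=1/2$ gives $x\colon P_i\to L$ such that $x^*x$ is an isomorphism.
Then $x(x^*x)^{-1}x^*$ is the projection onto an orthogonal summand of $L$. If $n$ is its rank, then $\eta(x^*x)=(-1)^n$.
Conversely, negating an orthogonal summand of odd rank has determinant $-1$. So the first claim follows from Theorem \ref{main}.

If $L$ is free, then $R^\times\subseteq A(L)^\times\subseteq\GL_R(L)$, and so $G\subseteq\calE_1(R)\subseteq\calE(L)\subseteq\{\pm1\}G$.
Suppose that $\theta$ is not a unit. Then $-1\notin\calE_1(R)$, whence $G=\calE_1(R)$.
For $\delta\in\calE_0(R)$ we have $\delta^2=\delta/\ol\delta\in1+\theta R$ and one of $\delta\pm1$ is a unit. Hence $\calE_0(R)=\{\pm1\}\calE_1(R)$.
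If $\theta$ is a unit, the vector $x$ from the proof of Lemma \ref{E1} spans an orthogonal summand of $L$. Rescaling $x$ by units shows that $G=\calE_1(R)=\calE_0(R)$.
\end{proof}

Summands of odd rank play the same role for the determinants of isometries of bilinear forms over fields, see \cite{DS}.

\section{Modular lattices}

In this section, we give a closed formula which holds for all $p$. It rests on the following estimate.

\begin{proposition}\label{defect}
Let $L$ be a lattice, $c\in A(L)$ and $s=1-c-c^*$. Then
\[
\calE(L)\subseteq\calD(L)\cdot\{\det(1+as)\mid a\in A(L)\}.
\]
\end{proposition}
\begin{proof}
Equip $V/\ker s$ with the form induced by $-\Phi(sx,x')$ and let $M$ be the image of $L$ in this space.
The projection $y\colon L\to M$ satisfies $y^*y=-s$. It is a morphism of pairs since $y^*M=sL\subseteq L$.
Let $X=L\perp L^-\perp M$. The morphisms
\[
u=(1,1,0)\qquad\text{and}\qquad v=(1-c^*,-c^*,y)
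\]
from $L$ to $X$ satisfy \eqref{eq:hyp}, because $v^*v=(1-c)(1-c^*)-cc^*-s=0$.
The map $\iota\colon M\to X$, $x\mapsto x-uy^*x$, satisfies $\iota^*\iota=1$ and $u^*\iota=v^*\iota=0$. Hence $X=H(L)\perp\iota M$.

Let $j=\diag(1,1,y)\colon L\perp L^-\perp L\to X$ and $B=jA(L\perp L^-\perp L)j^*$.
This group is closed under products and adjoints. It contains $A(H(L))$, since $u$ and $v$ factor through $j$.
It also contains $(g\perp1\perp1)-1$ for every $g\in\Aut(L)$.
So Lemma \ref{cancel} gives $g'\in\Aut(M)$ with $\det(g)\in\calD(L)\det(g')$ and $\iota(g'-1)\iota^*\in B$.
The projection $q$ of $X$ onto its third summand satisfies $q\iota=1$. Thus $g'-1\in qBq^*=yA(L)y^*$.
Writing $g'=1-yay^*$, we get $\det(g')=\det(1-ay^*y)=\det(1+as)$.
\end{proof}

For $\beta\in E^\times$ we call a lattice $L$ \emph{$\beta$-modular} if $L=\beta L^\vee$.
For an $R$-lattice this means that $\theta\beta^{-1}\Phi$ is a perfect $R$-valued pairing on $L$.
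In particular, the unimodular $R$-lattices are the $\theta$-modular ones.

\begin{theorem}\label{modular}
Let $L=L_1\perp\dots\perp L_r$, where $L_i\ne0$ is $\beta_i$-modular and free over some order $R_i$.
Suppose that $\beta_i/\beta_1\in K$ for all $i$. Then
\[
\calE(L)=\{\delta\in\calE_0(\calO)\mid\Tr(\beta_i(\delta-1))\in\norm(L_i)\disc(R_i)\text{ for some }i\}.
\]
Each element of $\calE(L)$ is the determinant of a quasi-reflection in $\Aut(L)$.
\end{theorem}
\begin{proof}
Let $\omega_i$ and $\theta_i$ belong to $R_i$. Write $\norm(L_i)=\nu_i\calo$, $\sigma_i=\beta_i/\theta_i$ and $\alpha_i=\nu_i/\sigma_i$.
We first consider one summand and drop its index.
The set of values of $\Phi$ on it is $\sigma R$. Hence $\sigma R=\ol\sigma R$, $\alpha\in R$ and $\Tr(\sigma R)\subseteq\nu\calo$.
The last inclusion implies
\begin{equation}\label{eq:alpha}
\theta\in\alpha R\qquad\text{and}\qquad-\ol\sigma/\sigma\in1+\alpha R.
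\end{equation}
We claim that for $\delta\in\calE_0(\calO)$,
\begin{equation}\label{eq:cond}
\delta\in1+\alpha R\iff\Tr(\beta(\delta-1))\in\nu\theta^2\calo.
\end{equation}
Put $x=(\delta-1)/\alpha$. Then $x-\ol x=\Tr(\beta(\delta-1))/(\theta\nu)$, so the right hand side says that $x=k+b\omega$ with $k\in K$ and $b\in\calo$.
The condition $\Nr(\delta)=1$ reads $\Nr(x)+\Tr(\ol\sigma x)/\nu=0$.
For $b\in\calo$ this is a monic equation for $k$ over $\calo$, so $k\in\calo$. This proves \eqref{eq:cond}.
If $\delta$ satisfies \eqref{eq:cond} for $L_i$ and $w\in L_i$ has $\Phi(w,w)\calo=\norm(L_i)$, then $\tau_{w,\delta}\in\Aut(L)$.

For the converse, let $\fraka=\sum_i\alpha_iR_i$. As the orders form a chain, $\fraka$ is closed under multiplication.
We show that $\calE(L)\subseteq1+\fraka$. If some $\theta_i$ is a unit, then $\fraka=\calO$ and this is clear.
Otherwise the pair $L_i$ is a sum of copies of the pair $Q(\sigma_i)$ formed with $R_i$. So $\calD(L)\subseteq1+\fraka$ by Example \ref{rankone}, Lemma \ref{E1} and \eqref{eq:alpha}.

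Let $(e_1,\dots,e_m)$ be a union of bases of the $L_i$.
Define $c$ by $\Phi(ce_k,e_l)=\Phi(e_k,e_l)$ for $k<l$ and $\Phi(ce_k,e_l)=0$ for $k\ge l$.
Since $\sigma_i^{-1}\Phi$ is perfect on $L_i$, we have $c\in\bigoplus_i\End_{R_i}(L_i)\subseteq A(L)$.
For $s=1-c-c^*$, the matrix $(\Phi(se_k,e_l))$ is diagonal with entries $\Phi(e_k,e_k)$.
Hence $s\in A(L)d$, where $d$ is multiplication by $\alpha_i$ on $L_i$.
For $a\in A(L)$, the element $\det(1+ad)-1$ is the sum of the nonempty principal minors of $ad$.
The row of $a$ belonging to $e_k\in L_i$ has its entries in $R_i$.
So each minor lies in $\alpha_iR_i$, where $R_i$ is the largest order that belongs to one of its rows.
Thus $\det(1+ad)\in1+\fraka$, and Proposition \ref{defect} gives $\calE(L)\subseteq1+\fraka$.

Finally, let $\delta=1+\sum_i\alpha_ix_i\in\calE(L)$ with $x_i\in R_i$. As $\beta_1/\beta_i\in K$, we get
\[
\Tr(\beta_1(\delta-1))=\sum_i\frac{\beta_1}{\beta_i}\,\nu_i\Tr(\theta_ix_i)\in\sum_i\frac{\beta_1}{\beta_i}\,\nu_i\theta_i^2\calo.
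\]
This sum of fractional ideals of $\calo$ equals one of its terms, which proves the theorem.
\end{proof}

\begin{corollary}\label{selfdual}
Every $\beta$-modular lattice $L\ne0$ is an orthogonal sum of lattices $L_i$ which are free over orders $R_i$, and
\[
\calE(L)=\Big\{\delta\in\calE_0(\calO)\;\Big|\;\Tr(\beta(\delta-1))\in\sum_i\norm(L_i)\disc(R_i)\Big\}.
\]
\end{corollary}
\begin{proof}
The decomposition is a case of \cite[Theorem 1.5]{LXY}, and we recall the argument.
Let $R$ be the largest order with $RL=L$. If $R=\calO$, then $L$ is free.
Otherwise we use that $L$, as a module, is a direct sum of orders \cite{BoFa}. So $L=L_1\oplus M$, where $L_1\ne0$ is free over $R$ and $M$ is a module over a larger order $R'$.
The values of the perfect pairing $\theta\beta^{-1}\Phi$ on $M\times L$ generate an $R'$-module inside $R$, so they lie in the maximal ideal of $R$.
Hence the pairing is perfect on $L_1$ and $L_1$ splits off. Orthogonal summands of $L$ are again $\beta$-modular, so induction and Theorem \ref{modular} give the result.
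\end{proof}

\begin{remark}
We recover \cite[Theorem 3.7]{Kirschmer}. Let $L$ be an $\calO$-lattice. By Lemma \ref{E1} we may assume that $E/K$ is ramified. Then $\calE_0(\calO)\subseteq1+\theta\mathfrak P^{-1}$, where $\mathfrak P$ is the maximal ideal of $\calO$, see \cite[Lemma 3.5]{Kirschmer}.
Take a Jordan decomposition $L=L_1\perp\dots\perp L_r$.
If $\alpha_i\calO\ne\theta\calO$ for some $i$, then \eqref{eq:alpha} and \eqref{eq:cond} give $\calE(L)=\calE(L_i)=\calE_0(\calO)$.
Otherwise we may take $\beta_i=\nu_i\in K$ for all $i$, and Theorem \ref{modular} gives $\calE(L)=\calE_1(\calO)$.
By \cite[Proposition 3.3]{Kirschmer}, the second case consists of the sums of hyperbolic planes singled out in that theorem.
\end{remark}

The next example shows that \eqref{eq:mult} can fail for two free modular lattices. So the condition on the $\beta_i$ in Theorem \ref{modular} cannot be removed, even if one passes to the group generated by the $\calE(L_i)$.

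\begin{example}\label{counter}
Suppose $2\in\pi^5\calo$, for instance $K=\Q_2(\sqrt[5]{2})$.
Let $E=K\times K$ and $R=\{(a,b)\in\calO\mid a\equiv b\bmod\pi^7\}$, so $\theta=(\pi^7,-\pi^7)$.
Put $\rho=(\pi^2+\pi^7,\pi^2)$, $\nu=-\pi^4-2\pi$ and $\lambda=1+\pi^3$.
Let $L_i$ be free over $R$ with basis $(e_i,f_i)$ and Gram matrix
\[
\begin{pmatrix}\pi^2&1\\1&0\end{pmatrix}\ \text{ for }i=1,\qquad
\begin{pmatrix}\nu&\rho\\\ol\rho&0\end{pmatrix}\ \text{ for }i=2.
\]
Since $\nu/\rho\in R$ and $\ol\rho/\rho\in R^\times$, these lattices are modular with $\beta_1=\theta$ and $\beta_2=\rho\theta$. Their norms are $\pi^2\calo$ and $\pi^4\calo$.
For $\delta=(1+x,(1+x)^{-1})\in\calE_0(\calO)$, the conditions of Theorem \ref{modular} for $L_1$ and $L_2$ are
\[
x(2+x)\in\pi^9\calo\qquad\text{and}\qquad x\big(2+x+\pi^5(1+x)\big)\in\pi^9\calo.
\]
So $\calE(L_1)=\calE(L_2)$ is the group defined by $\ord(x)\ge5$.

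Now take $x=\pi^4$. Then $\delta\in R$. Let $g$ be the identity on the orthogonal complement of $Ee_1+Ee_2$ and
\[
ge_1=\lambda e_1+\pi^2e_2,\qquad ge_2=\delta(-\nu e_1+\lambda e_2).
\]
As $\lambda^2+\pi^2\nu=1$, this is an isometry of determinant $\delta$.
For $L=L_1\perp L_2$ we have $\Phi(L,e_1)=R$ and $\Phi(L,e_2)=\rho R$. So $(g-1)L$ is contained in the $R$-span of
\[
\pi^{-2}(g-1)e_1=\pi e_1+e_2\quad\text{and}\quad
\rho\pi^{-4}(g-1)e_2=-\rho\delta\nu\pi^{-4}e_1+\rho\pi^{-4}(\delta\lambda-1)e_2.
\]
Modulo $\pi^7$, the components of the last coefficient are $\pi+\pi^2+\pi^5+\pi^6$ and $\pi-\pi^2-\pi^5+\pi^6$. Hence all coefficients lie in $R$.
Thus $\delta\in\calE(L)$, although $\delta\notin\calE(L_1)\calE(L_2)$.
\end{example}

\section{The possible determinant groups}

Only $\calE_0(\calO)$ and $\calE_1(\calO)$ occur as determinant groups of $\calO$-lattices. In this section, we find the corresponding lists for free lattices over a given order and for arbitrary lattices.

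\begin{proposition}
The determinant groups of the nonzero free $R$-lattices are exactly the groups $G$ with $\calE_1(R)\subseteq G\subseteq\calE_0(R)$.
\end{proposition}
\begin{proof}
The condition is necessary by Lemma \ref{E1}. For the converse we may assume that $\theta$ is not a unit.
Let $\delta_1,\dots,\delta_r$ represent $G/\calE_1(R)$. By Hilbert 90, $\delta_i=-\ol{\sigma_i}/\sigma_i$ with $\sigma_i\in E^\times$.
The orthogonal sum of the lattices $H(Q(\sigma_i))$ is free and tracial. Its determinant group is $G$ by Example \ref{rankone} and Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{all}
A subgroup $G$ of $\calE_0(\calO)$ is the determinant group of a nonzero lattice if and only if it is open.
If $G$ is open of index $n$, the lattice can be chosen of rank $3n$.
\end{theorem}
\begin{proof}
Determinant groups are open by Lemma \ref{E1}. Let $G$ be open of index $n$.
We first find a separable field extension $F_0/K$ of degree $n$ with the following property.
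If $\calO_F$ is the maximal order of $F=F_0\otimes_KE$ and the involution of $E$ is extended $F_0$-linearly, then
\begin{equation}\label{eq:cft}
\Nr_{F/E}(S)=G,\qquad\text{where }S=\{a\in\calO_F\mid a\ol a=1\}.
\end{equation}
If $E$ is split, then $\calE_0(\calO)\cong\calo^\times$ and we take the abelian extension of $K$ with norm group $G\times\langle\pi\rangle$.
If $E$ is a field, let $F/E$ be the abelian extension with norm group $\{x\in E^\times\mid x/\ol x\in G\}$.
This group has index $n$ and is stable under the involution, so $F/K$ is Galois.
Under the reciprocity maps, the transfer $\Gal(F/K)^{\mathrm{ab}}\to\Gal(F/E)$ corresponds to the inclusion $K^\times\subseteq E^\times$, see \cite[Chapter XIII, \S4]{Serre}.
It is trivial because the norm group contains $K^\times$.
An element $\gamma\in\Gal(F/K)$ outside $\Gal(F/E)$ has transfer $\gamma^2$, so it is an involution. Let $F_0$ be its fixed field.
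Then $S=\{b/\ol b\mid b\in F^\times\}$ by Hilbert 90, and \eqref{eq:cft} follows.

Choose $t_1,t_2,t_3\in F_0^\times$ with $t_1+t_2+t_3=1$ and $F_0=K(t_1)$.
Equip $V=F^3$ with the form $\Psi(x,y)=\sum_it_ix_i\ol{y_i}$. The vector $w=(1,1,1)$ satisfies $\Psi(w,w)=1$, so $V=w^\perp\perp Fw$.
We give $V$ a new $E$-module structure by letting $\alpha\in E$ act as $\alpha$ on $w^\perp$ and as $\ol\alpha$ on $Fw$.
Let $\Phi$ be the orthogonal sum of $\Tr_{F/E}\Psi$ on $w^\perp$ and its conjugate on $Fw$.
Then $(V,\Phi)$ is a hermitian space of rank $3n$ with $\Tr\Phi=\Tr_{F/K}\Psi$.
If $\calO=\calo[\omega]$ and $\theta=\omega-\ol\omega$, then $\omega$ acts on $V$ as
\[
\Omega\colon x\mapsto\omega x-\theta\,(t_1x_1+t_2x_2+t_3x_3)\,w,
\]
where the right hand side refers to the $F$-module structure.
So $\GU(V,\Phi)$ consists of the $K$-linear isometries of $\Tr_{F/K}\Psi$ that commute with $\Omega$.

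Let $L_k=\calO_F\oplus\pi^k\calO_F\oplus\pi^{2k}\calO_F$.
Multiplication by $a\in S$ is an automorphism of $L_k$ with determinant $\Nr_{F/E}(a)^2\,\ol{\Nr_{F/E}(a)}=\Nr_{F/E}(a)$. Thus $G\subseteq\calE(L_k)$.
Suppose that for every $k\ge1$ there is $g_k\in\Aut(L_k)$ with $\det(g_k)\notin G$.
View $g_k$ as a $3\times3$ matrix over $\End_K(F)$. Its $(i,j)$ entry maps $\calO_F$ into $\pi^{k(i-j)}\calO_F$.
So the diagonal entries are bounded and the entries below the diagonal tend to zero.
The same holds for $g_k^{-1}$, which is the adjoint of $g_k$ for the fixed block diagonal form $\Tr_{F/K}\Psi$. Hence the entries above the diagonal tend to zero as well.

A subsequence therefore converges to some $g=\diag(a_1,a_2,a_3)\in\GU(V,\Phi)$ with $a_i\calO_F\subseteq\calO_F$. As $G$ is open, $\det(g)\notin G$.
The off-diagonal entries of $g\Omega=\Omega g$ give $a_i\theta t_j=\theta t_ja_j$ for $i\ne j$.
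Hence $a_1=a_2=a_3$, and this map commutes with $\theta t_1$. By the diagonal entries it also commutes with $\omega$.
Since $\omega$ and $\theta t_1$ generate $F$, the isometry $g$ is multiplication by an element of $\calO_F$, which must lie in $S$.
Then $\det(g)\in G$, a contradiction. So $\calE(L_k)=G$ for some $k$.
\end{proof}

\section{Special genera over orders in number fields}

In this section, $E/K$ is a quadratic extension of number fields, $\calo$ is the ring of integers of $K$ and $L$ is any lattice in a hermitian space $(V,\Phi)$ of rank at least $2$.
Completions at a maximal ideal $\frakp$ of $\calo$ carry the index $\frakp$.
Let $\GU_f$ and $\SU_f$ be the unitary and special unitary groups over the finite adeles of $K$.
The genus of $L$ is its orbit under $\GU_f$ and its special genus is its orbit under $\GU(V,\Phi)\SU_f$.

Let $J$ be the group of fractional ideals $\mathfrak A$ of $\calO$ with $\mathfrak A\ol{\mathfrak A}=\calO$, and let $J_0$ consist of the ideals generated by an element of norm one. Set
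\[
\mathcal Q(L)=\prod_\frakp\calE_0(\calO_\frakp)/\calE(L_\frakp).
\]
If $L$ is an $R$-lattice, only the primes dividing the discriminant of $R$ contribute, by Lemma \ref{E1}. Their factors are given by Theorem \ref{main}.
Let $\mathcal U(L)$ be the image in $\mathcal Q(L)$ of the units of $\calO$ of norm one.
Shimura's count \cite[Theorem 5.24]{Shimura} carries over to this setting.

\begin{proposition}\label{global}
The genus of $L$ consists of $[J:J_0]\cdot[\mathcal Q(L):\mathcal U(L)]$ special genera.
\end{proposition}
\begin{proof}
Let $I$ be the group of finite ideles of $E$ of norm one and $E^1=I\cap E^\times$.
Quasi-reflections show that the determinant maps $\GU_f$ onto $I$ and $\GU(V,\Phi)$ onto $E^1$.
So the special genera correspond to the elements of $I/(E^1\prod_\frakp\calE(L_\frakp))$.
This group maps onto $I/(E^1\prod_\frakp\calE_0(\calO_\frakp))\cong J/J_0$ with kernel $\mathcal Q(L)/\mathcal U(L)$.
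\end{proof}

If $(V,\Phi)$ is indefinite, this number is the class number of $L$ by strong approximation.

\begin{example}
Let $K=\Q$, $E=\Q(i)$ and $R=\Z[fi]$, where $f>1$ is odd and has $r$ distinct prime divisors. Then $J=J_0$. Put
\[
n=\prod_{p\mid f}[\calE_0(\calO_p):\calE_1(R_p)]=f\prod_{p\mid f}\Big(1-\frac{(-1)^{(p-1)/2}}{p}\Big).
\]
Let $L$ and $M$ be the free $R$-lattices with Gram matrices
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
For all $p$ we have $\calE(L_p)=\calE_0(R_p)$, while Theorem \ref{modular} gives $\calE(M_p)=\calE_1(R_p)$.
So $\mathcal Q(L)$ has order $n/2^r$. The group $\mathcal Q(M)$ has order $2n$, where the factor $2$ comes from the ramified prime $2$.
The images of $\langle i\rangle$ in these groups have orders $2$ and $4$.
Hence $L$ has class number $n/2^{r+1}$ and $M$ has class number $n/2$.
\end{example}

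\end{document}
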